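\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\AP}{{\mathcal{AP}}}
\newcommand{\sH}{{\mathsf{H}}}

\begin{document}

\title[Length of progressions on Edwards curves]{On the length of arithmetic progressions on Edwards curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Jim\'enez proved that a given arithmetic progression of length at least $10$ lies on only finitely many Edwards curves $x^2+y^2=1+d\,x^2y^2$ over $\Q$, and asked whether it can lie on any. We let the progression vary. From the recent effective Mordell and $abc$ theorems we deduce an explicit absolute bound for the length, and that there are only finitely many symmetric examples of length at least $10$. Independently of those theorems, we prove that every positive-dimensional subvariety of the threefold of progressions of length $10$ is of general type. Assuming either the Bombieri--Lang conjecture or Vojta's inequality for quadratic points, we show that there are only finitely many examples of length $10$ altogether. The number $10$ cannot be lowered.
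\end{abstract}

\maketitle

\section{Introduction}

For $d\in\Q$, $d\ne0,1$, consider the Edwards curve
$$
E_d\,:\,x^2+y^2=1+d\,x^2y^2 .
$$
A rational number $x$ is said to belong to $E_d(\Q)$ if this equation has a solution $y\in\Q$. We are interested in how long an arithmetic progression of such numbers can be. The analogous problem for Weierstrass models was studied by Bremner \cite{Bremner1999}. Garcia-Fritz and Pasten \cite{GFP1,GFP2} (see also \cite{HMS}) bounded the length in terms of the Mordell--Weil rank.

For Edwards curves, Moody \cite{Moody} found infinitely many $d$ for which $0,\pm1,\dots,\pm4$ belong to $E_d(\Q)$. Gonz\'alez-Jim\'enez \cite{GJ} and Bremner \cite{Bremner2013} showed that $\pm5$ can never be added. Other short prescribed sequences are treated in \cite{CSS}. Following \cite{GJ}, for $m\in\Z_{>0}$, $a\in\Q$ and $q\in\Q_{>0}$ we write
$$
\AP_m(a,q)=\{d\in\Q\smallsetminus\{0,1\}\,|\,a+kq\mbox{ belongs to $E_d(\Q)$ for }0\le k<m\}.
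$$
By Theorems 1.1--1.3 of \cite{GJ}, this set is finite when $m\ge5$ and the progression is non-symmetric, and also when $m\ge10$ and it is symmetric. In the second case it is shown there to be empty for a finite list of values of $q$. All these results concern one pair $(a,q)$ at a time. The question left open in \cite{GJ} is whether $\AP_{10}(a,q)$ is empty for every pair.

In this paper $a$ and $q$ are allowed to vary. We use two theorems of Alp\"oge, Anonymous and Claude \cite{AAC}, released in 2026 with formal proofs. See \cite[\S1.3, \S2.3]{Wu} and \cite[\S2.1]{Asiryan} for their use and for the reports on their verification. We take them as given. Below, $h$ is the logarithmic Weil height.

\begin{thmA}
Let $P\in\Q[Z,Y]$ be absolutely irreducible of total degree at most $b$, with all coefficients of height at most $\eta$. Suppose that the curve $P=0$ has geometric genus at least $2$. Then each of its rational points $(z,y)$ satisfies
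$$
\max\{h(z),h(y)\}\le(15b)^{2\cdot10^9}(1+\eta)+(15b)^{4\cdot10^{16}}.
$$
\end{thmA}

\begin{thmB}
For each $\varepsilon>0$ there is an effectively computable $C(\varepsilon)$ such that $n_3\le C(\varepsilon)\rad(n_1n_2n_3)^{1+\varepsilon}$ for all coprime positive integers with $n_1+n_2=n_3$.
\end{thmB}

Our first result uses only Theorem A, and the second only Theorem B.

\begin{theorem}\emph{\bf (Uniform Bound)}\label{teo_unif}
If $m\ge10^{10^{17}}$, then $\AP_m(a,q)=\varnothing$ for every pair $(a,q)$.
\end{theorem}

\begin{theorem}\emph{\bf (Fixed Ratio Case)}\label{teo_ratio}
Let $\rho\in\Q$. Assume that $m\ge10$, or that $m\ge5$ and $2\rho\notin\Z$. Then there are only finitely many pairs $(q,d)$ with $d\in\AP_m(\rho q,q)$, and their heights are effectively bounded in terms of $\rho$.

In particular, there are only finitely many pairs formed by an Edwards curve over $\Q$ and a symmetric progression of length at least $10$ on it, central or not.
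\end{theorem}

Both thresholds are optimal. For $m=9$ take $\rho=-4$ and Moody's curves. For $m=4$ and $2\rho\notin\Z$ take $q=1/|\rho|$ and apply \cite[Theorem 1.1(ii)]{GJ}.

When the ratio $a/q$ varies too, the progressions of length $10$ are the points of the threefold
$$
\mathcal V\,:\,\{(a+kq)^2+y_k^2=1+d\,(a+kq)^2y_k^2\}_{k=0,\dots,9},\qquad qd(d-1)\ne0,
$$
with coordinates $a,q,d,y_0,\dots,y_9$. The next theorem depends neither on \cite{AAC} nor on any conjecture.

\begin{theorem}\emph{\bf (Geometric Case)}\label{teo_geom}
Every irreducible subvariety of $\mathcal V_\C$ of positive dimension is of general type. In particular, there is no non-constant family of progressions of length $10$ on Edwards curves parametrized by a curve of genus $0$ or $1$.
\end{theorem}

Moody's family is parametrized by an elliptic curve, so this fails for length $9$. To deal with all rational points of $\mathcal V$ we need one of the following two statements.

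\begin{itemize}
\item[(BL)] The rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.
\item[(V)] For each finite set $T\subset\Q$ and each $\varepsilon>0$ there is a constant $C$ such that every quadratic number $\theta$, with $L=\Q(\theta)$, satisfies
$$
2(\#T-2-\varepsilon)h(\theta)\le\sum_{t\in T}\ \sum_{\operatorname{ord}_{\mathfrak p}(\theta-t)>0}\log N\mathfrak p+\log|\operatorname{disc}L|+C,
$$
where $\mathfrak p$ runs over the primes of $L$.
\end{itemize}

The first is the Bombieri--Lang conjecture. The second is the case of quadratic points on $\bP^1$ of Vojta's conjecture \cite[Conjecture 2.3]{Vojta1998}. Proofs of both have recently been announced (see the accounts in \cite{BLaccount} and \cite{Vaccount} respectively), but we keep them as explicit hypotheses.

\begin{theorem}\emph{\bf (General Case)}\label{teo_ten}
Let $\mathcal T$ be the set of all triples $(a,q,d)$ with $d\in\AP_{10}(a,q)$.
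\begin{itemize}
\item[(i)] Only finitely many elements of $\mathcal T$ have $d$ a square, and their heights are effectively bounded.
\item[(ii)] If either {\rm(BL)} or {\rm(V)} holds, then $\mathcal T$ is finite. Hence, outside a finite set of pairs $(a,q)$, we have $\AP_m(a,q)=\varnothing$ for all $m\ge10$.
\end{itemize}
\end{theorem}

Part (i) uses Theorem B. In (ii), the proof under (BL) works over every number field. The proof under (V) gives a height bound which is effective if the constant in (V) is.

Some of the ideas come from earlier work. Vojta \cite{Vojta2000} attacked B\"uchi's problem by finding the curves of genus at most one on the relevant surfaces. Pasten \cite{Pasten} applied Vojta's inequality to polynomials with many powerful values. Lemma \ref{lem_odd}(i) below is essentially Granville's bound for points on quadratic twists \cite{Granville2007}. An inexplicit form of Theorem \ref{teo_unif} would also follow from (BL) by \cite{CHM}. The main new point is the count in Section \ref{sec_ten}, which uses the symmetry of the Edwards model to reach the exact threshold $10$.

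We do not prove that the finite sets above are empty, and the height bounds are far too large for a search. So the question of \cite{GJ} is not completely settled. Under (BL) or (V), what remains of it is the following.

\medskip
\noindent{\bf Question:} {\it Is the finite set $\mathcal T$ empty?}

\section{Translation into height inequalities.}\label{sec_trans}

We treat numbers and families together. Let $K$ be either $\Q$ or the function field $\C(X)$ of a smooth projective curve $X$. Let $a,q,d\in K$ with $qd(d-1)\ne0$, and put
$$
c=-\frac aq,\qquad r=\frac1q,\qquad B=\frac{r^2}d,\qquad x_k=a+kq=\frac{k-c}r .
$$
Note that $B\ne0,r^2$. The polynomial $\Phi(Z)=B(Z-r^2)(Z-B)$ satisfies
$$
\Phi(r^2x^2)=r^2B^2(1-x^2)(1-dx^2).
$$
The equation of $E_d$ reads $y^2(1-dx^2)=1-x^2$. It forces $dx^2\ne1$, because $d\ne1$. Therefore
\begin{equation}\label{square}
x\mbox{ belongs to }E_d(K)\ \Longrightarrow\ \Phi(r^2x^2)\mbox{ is a square in $K$, and }r^2x^2\ne B.
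\end{equation}

By a place $v$ we mean the normalized valuation at a prime $p$, with $\deg v=\log p$, or at a point of $X$, with $\deg v=1$. We fix an extension of each $v$ to $\overline K$ and write $v^+=\max\{v,0\}$. Two elements are congruent at $v$ if their difference has positive valuation. On $\C(X)$ the height $h$ is the degree, and we extend it to $\overline K$ in the usual way. The terms $O(1)$ below are absent when $K=\C(X)$.

Set $\sH=h(a)+h(q)+h(d)$. We write $A\lesssim A'$ with the following meaning:
\begin{itemize}
\item if $K=\Q$, for every $\varepsilon>0$ there is $C_\varepsilon$ such that $A\le A'+\varepsilon\sH+C_\varepsilon$;
\item if $K=\C(X)$, there is $C$ such that $A\le A'+C\max\{\genus(X)-1,0\}$.
\end{itemize}
The constants must not depend on $a,q,d$ or $X$. Such inequalities can be added and multiplied by positive constants. Over $\Q$, the relation $\sH\lesssim0$ says that $\sH$ is bounded.

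Fix a finite set $T\subset\Q$. If $K=\Q$, discard a fixed finite set of primes containing $2$, so that the elements of $T$ are integral and pairwise incongruent at all other primes. The remaining places are called \emph{good}. If $K=\C(X)$, all places are good. We say that $\theta\in\overline K$ is \emph{odd at $v$} if $v(\theta-t)$ is a positive odd integer for some $t\in T$. Let $D_T(\theta)$ be the sum of the degrees of the good places at which $\theta$ is odd. For an extension $L/K$ of degree at most $2$, let $R(L)$ be the sum of the degrees of the places of $K$ that ramify in $L$.

\begin{lemma}\label{lem_odd}
Let $\theta\in\overline K\smallsetminus T$ have height $O(\sH+1)$.
\begin{itemize}
\item[(i)] If $\theta\in K$, then $(\#T-4)h(\theta)\lesssim D_T(\theta)$.
\item[(ii)] Let $L=K(\theta)$ be quadratic over $K$, and let $\theta'$ be the conjugate of $\theta$. Suppose that $v(\theta)<0$ at every good place ramified in $L$. If $K=\Q$, assume {\rm(V)}. Then
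$$
(\#T-4)(h(\theta)+h(\theta'))\lesssim D_T(\theta)+D_T(\theta')+2R(L).
$$
\end{itemize}
\end{lemma}

\begin{proof}
In both cases put $L=K(\theta)$ and $n=[L:K]$. With $w$ running over the places of $L$, we have
\begin{equation}\label{trunc}
n(\#T-2)h(\theta)\lesssim\sum_{t\in T}\ \sum_{w(\theta-t)>0}\deg w+R(L).
\end{equation}
For $K=L=\Q$ this is the standard consequence of Theorem B obtained from a Belyi map, and it is effective (\cite{Elkies}, \cite[Theorem 5]{Granville1998}). For $K=\Q$ and $n=2$ it is (V). For $K=\C(X)$ it is trivial if $\theta$ is constant. Otherwise it is the Riemann--Hurwitz formula for the map $\theta$, which has degree $nh(\theta)$, together with
$$
2\genus(L)-2=n(2\genus(X)-2)+R(L).
$$

In the double sum of (\ref{trunc}), the discarded primes contribute $O(1)$ and the ramified good places contribute nothing. For a given $t$, an unramified good place $v$ contributes $\deg v$ for each conjugate $\xi$ of $\theta$ with $v(\xi-t)>0$. In that case $v(\xi-t)$ is an integer, so it is odd or at least $2$. Hence twice the double sum is at most
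$$
\sum_{t\in T}\sum_\xi\sum_v v^+(\xi-t)\deg v+\sum_\xi D_T(\xi)+O(1).
$$
The triple sum here is at most $n\,\#T\,h(\theta)+O(1)$. Substituting in (\ref{trunc}) gives both statements.
\end{proof}

\begin{lemma}\label{lem_parity}
Let $P(Z)=\lambda\prod_{i=1}^n(Z-\theta_i)\in K[Z]$ with $n<\#T$. Suppose that $P(t)$ is a non-zero square in $K$ for all $t\in T$. Then at every good place the numbers
$$
v(\lambda)+\sum_i\min\{v(\theta_i),0\}\qquad\mbox{and}\qquad\sum_iv^+(\theta_i-t)\quad(t\in T)
$$
are even integers.
\end{lemma}

\begin{proof}
Since $t$ is integral, $v(\theta_i-t)=\min\{v(\theta_i),0\}+v^+(\theta_i-t)$. So the two numbers add up to $v(P(t))$, which is even. Each root is congruent to at most one element of $T$, so the second number is zero for some $t$. Thus the first is even, and then the second is even for every $t$.
\end{proof}

\section{Proof of Theorem \ref{teo_unif}. Uniform bound.}\label{sec_unif}

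Here $K=\Q$. We apply Theorem A with $b=6$, so we put
$$
C_1=90^{2\cdot10^9},\qquad C_2=90^{4\cdot10^{16}},\qquad N=82\,C_1^2 .
$$
Let $d\in\AP_m(a,q)$. Since $6N<10^{10^{17}}$, we may assume $m\ge6N$. Set $\alpha=c+r$, $\beta=c-r$ and $\ell=\max\{h(\alpha),h(\beta)\}$. Then
$$
x_k-1=\frac{k-\alpha}r,\qquad x_k+1=\frac{k-\beta}r,\qquad x_k=\frac{2k-\alpha-\beta}{\alpha-\beta}.
$$
In particular $h(r)\le2\ell+\log2$, and $h(x_k)\le2\ell+\log26$ for $0\le k\le12$.

\medskip
\noindent$\bullet$ \emph{The height of $d$.} The numbers $x_0,\dots,x_{12}$ have at least seven distinct absolute values. So we can choose five of them whose squares are distinct and different from $0$ and $1$. Taking products over these five, the genus two curve
$$
Y^2\prod(1-x_k^2)=\prod(1-x_k^2Z)
$$
has a rational point with $Z=d$. Its coefficients have height at most $2\sum h(x_k)+\log32\le20\ell+37$. Theorem A gives
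$$
h(d)\le20C_1\ell+2C_2 .
$$
Let $\Delta$ be twice the absolute value of the product of the numerators and denominators of $r$ and $d-1$. Then
\begin{equation}\label{Delta}
\log\Delta\le4\ell+2h(d)+4\le41C_1\ell+5C_2 .
\end{equation}

\noindent$\bullet$ \emph{Primes with odd exponent.} Choose $\theta\in\{\alpha,\beta\}$ with $h(\theta)=\ell$. Write $\theta=\theta_1/\theta_2$ in lowest terms with $\theta_2>0$, and put $n_k=k\theta_2-\theta_1$. We claim that, for $0\le k<m$,
\begin{equation}\label{oddprime}
n_k\ne0\mbox{ and $v_p(n_k)$ odd}\ \Longrightarrow\ p\mid\Delta .
\end{equation}
Suppose instead that $p\nmid\Delta$. Then $2$, $r$, $d-1$ and $\theta_2$ are $p$-adic units. So one of $x_k\pm1$ has positive odd valuation and the other is a unit. Moreover $1-dx_k^2\equiv1-d$ is a unit. Thus the square $(1-x_k^2)(1-dx_k^2)$ has odd valuation, which is absurd.

\medskip
\noindent$\bullet$ \emph{The height of the progression.} We show that $\ell\le6C_2$. This is clear if $n_k=0$ for some $0\le k<6N$. Otherwise, for $0\le j<N$, let $D_j$ be the squarefree integer in the square class of $n_{6j}n_{6j+1}\cdots n_{6j+5}$. By (\ref{oddprime}), $D_j$ divides $\Delta$.

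A prime $p\ge6N$ divides at most one of $n_0,\dots,n_{6N-1}$, and hence at most one $D_j$. The product of the primes below $6N$ is at most $4^{6N}<e^{9N}$. Therefore, for some $j$,
$$
\log|D_j|\le9N+\frac{\log\Delta}N .
$$
The genus two curve $D_jY^2=\prod_{k=6j}^{6j+5}(k-Z)$ has a rational point with $Z=\theta$. The coefficients on the right are at most $(6N)^6<e^{9N}$ in absolute value. By Theorem A and (\ref{Delta}),
$$
\ell\le C_1(1+9N)+\frac{C_1(41C_1\ell+5C_2)}N+C_2\le\frac\ell2+3C_2 ,
$$
as required.

\medskip
\noindent$\bullet$ \emph{The length.} We now have $\log(\Delta\theta_2)\le250\,C_1C_2$. Let $p\le m/2$ be a prime not dividing $\theta_2$. Then $p\mid n_k$ for some $0\le k<p$. Since $n_{k+p}-n_k=p\theta_2$, one of $n_k$ and $n_{k+p}$ has valuation exactly $1$. So $p\mid\Delta$ by (\ref{oddprime}). Thus every prime $p\le m/2$ divides $\Delta\theta_2$, and Chebyshev's estimate gives
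$$
\frac m4\le\sum_{p\le m/2}\log p\le250\,C_1C_2 .
$$
Hence $m\le1000\,C_1C_2<10^{10^{17}}$, and Theorem \ref{teo_unif} is proved.

\section{Proof of Theorem \ref{teo_ratio}. Fixed ratio case.}\label{sec_ratio}

Let $K$ again be $\Q$ or $\C(X)$.

\begin{proposition}\label{prop_ratio}
Fix distinct positive rational numbers $s_1,\dots,s_5$. If $qs_1,\dots,qs_5$ belong to $E_d(K)$, then $h(r)+h(B)\lesssim0$. The constants are effective and depend only on the $s_i$.
\end{proposition}

\begin{proof}
Let $T=\{0,s_1^2,\dots,s_5^2\}$ and $T'=\{\pm s_1,\dots,\pm s_5\}$. We use the places that are good for both sets. The number $0$ always belongs to $E_d(K)$. So by (\ref{square}), $B\notin T$ and $\Phi(t)$ is a square for all six $t\in T$. Lemma \ref{lem_parity} gives, at every good place,
\begin{equation}\label{par}
v^+(r^2-t)\equiv v^+(B-t)\pmod2\qquad\mbox{for all }t\in T\smallsetminus\{r^2\}.
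\end{equation}

\noindent$\bullet$ \emph{$r^2\in T$.} Then $h(r)=O(1)$, and the left side of (\ref{par}) is always zero. Lemma \ref{lem_odd}(i), applied to $B$ and the five-element set $T\smallsetminus\{r^2\}$, gives $h(B)\lesssim0$.

\medskip
\noindent$\bullet$ \emph{$r^2\notin T$.} Put $D=D_T(B)$. Suppose that $v(r-s)$ is positive and odd for some $s\in T'$. Then $r+s$ is a unit, so $v(r^2-s^2)$ is positive and odd. By (\ref{par}), $B$ is odd at $v$. Hence $D_{T'}(r)\le D$, and Lemma \ref{lem_odd}(i) gives
$$
6h(r)\lesssim D,\qquad 2h(B)\lesssim D.
$$
On the other hand, (\ref{par}) shows that $r^2$ and $B$ are congruent at each place counted in $D$. Since $r^2\ne B$,
$$
D\le h(r^2-B)\le2h(r)+h(B)+O(1)\lesssim\frac D3+\frac D2 .
$$
So $D\lesssim0$, and the proposition follows.
\end{proof}

Now let $a=\rho q$ with $\rho\in\Q$ fixed. Any ten distinct rational numbers have at least five distinct non-zero absolute values. So do $\rho,\rho+1,\dots,\rho+4$ if $2\rho\notin\Z$. Since $x$ belongs to $E_d(K)$ exactly when $-x$ does, Proposition \ref{prop_ratio} applies to five of the numbers $|\rho+k|$. As $q=1/r$ and $d=r^2/B$, we obtain $\sH\lesssim0$. For $K=\Q$ this is the first statement of Theorem \ref{teo_ratio}.

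A symmetric progression of length at least $10$ contains ten consecutive terms starting at $-5q$ or at $-9q/2$. So there are only finitely many possibilities for $(q,d)$. For each of them the length is bounded. Indeed, by Hasse's bound, $(1-x^2)(1-dx^2)$ takes a non-square value modulo a large prime $p$, while $p$ consecutive terms cover all residues. This completes the proof of Theorem \ref{teo_ratio}.

\section{Proof of Theorems \ref{teo_geom} and \ref{teo_ten}. Geometric and general cases.}\label{sec_ten}

Both theorems will follow from one inequality.

\begin{proposition}\label{prop_ten}
Suppose that $x_0,\dots,x_9$ belong to $E_d(K)$. If $K=\Q$ and $d$ is not a square, assume {\rm(V)}. Then $\sH\lesssim0$.
\end{proposition}

\begin{proof}
If $2c\in\{0,1,\dots,18\}$, then $a/q$ is one of $19$ fixed rational numbers, and Section \ref{sec_ratio} gives the result. Assume from now on that $2c\notin\{0,1,\dots,18\}$. Define
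\begin{align*}
F(Z)&=(Z-c)^2-r^2=(Z-\alpha)(Z-\beta),\\
G(Z)&=(Z-c)^2-B=(Z-\gamma)(Z-\delta).
\end{align*}
The roots $\alpha,\beta=c\pm r$ lie in $K$, and $\gamma,\delta=c\pm\sqrt B$ lie in $L=K(\sqrt d)$. Put
$$
T=\{0,1,\dots,9\}\smallsetminus\{\alpha,\beta\}.
$$
Since $\alpha+\beta=2c$, this set has $9$ or $10$ elements. Over $\Q$ we take the primes $p\ge11$ as the good places. By (\ref{square}), $BF(k)G(k)$ is a non-zero square for every $k\in T$. So Lemma \ref{lem_parity} applies to $BFG$.

We work with the heights
$$
h_c=h(c),\qquad h_F=h([1:c:F(0)]),\qquad h_G=h([1:c:G(0)]).
$$
We have $h_F=h(\alpha)+h(\beta)+O(1)$ and $h_G=h(\gamma)+h(\delta)+O(1)$. Since $r^2=c^2-F(0)$ and $B=c^2-G(0)$, it is enough to prove that $h_F+h_G\lesssim0$.

\medskip
\noindent$\bullet$ \emph{Local heights.} The local terms of $h_c$, $h_F$ and $h_G$ are
$$
\chi_v=\max\{0,-v(c)\},\quad\phi_v=\max\{\chi_v,-v(F(0))\},\quad\psi_v=\max\{\chi_v,-v(G(0))\}.
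$$
At a good place Gauss's lemma gives $-\phi_v=\min\{v(\alpha),0\}+\min\{v(\beta),0\}$, and likewise for $\psi_v$, $\gamma$, $\delta$. Define the integers
\begin{align*}
\omega_v&=v(r^2-B)+\phi_v+\psi_v-\chi_v,&f_v&=v(r^2)+\phi_v+\chi_v,\\
j_v&=\textstyle\sum_{i=0}^{18}v^+(2c-i),&g_v&=v(B)+\psi_v+\chi_v .
\end{align*}
They are all non-negative. For $\omega_v$, the identity $r^2-B=G(0)-F(0)$ gives $\omega_v\ge\min\{\phi_v,\psi_v\}-\chi_v\ge0$. For $f_v$ we have $v(r^2)\ge-\max\{2\chi_v,\phi_v\}\ge-\phi_v-\chi_v$, and $g_v$ is similar.

Over $\Q$, the same expressions formed with $-\log|\cdot|$ in place of $v$ are at least $-\log2$. So the product formula gives the following bounds for the sums over the good places:
\begin{equation}\label{budget}
\begin{aligned}
\textstyle\sum\omega_v\deg v&\lesssim h_F+h_G-h_c,\qquad&\textstyle\sum f_v\deg v&\lesssim h_F+h_c,\\
\textstyle\sum j_v\deg v&\lesssim19h_c,&\textstyle\sum g_v\deg v&\lesssim h_G+h_c .
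\end{aligned}
\end{equation}

\noindent$\bullet$ \emph{Ramified places.} Let $v$ be a good place ramified in $L$, so that $v(B)$ is odd. By Lemma \ref{lem_parity}, $v(B)-\phi_v-\psi_v$ is even. If $c$ and $B$ were both integral at $v$, we would have $\psi_v=0$ and $\phi_v=\max\{0,-2v(r)\}$, which would make $v(B)$ even. So one of them is not integral. As $v(B)/2\notin\Z$, we get
$$
v(\gamma)=v(\delta)=\min\{v(c),v(B)/2\}<0 .
$$
Hence $\psi_v=-2v(\gamma)\ge\max\{1,2\chi_v\}\ge\chi_v+1$. Since $\psi_v\ge\chi_v$ at all places, including the archimedean one, it follows that $R(L)\lesssim h_G-h_c$.

Let $o_v(F)$ and $o_v(G)$ be the numbers of roots of $F$ and of $G$ that are odd at $v$. We apply Lemma \ref{lem_odd}(i) to $\alpha$ and $\beta$. To $\gamma$ and $\delta$ we apply part (i) if $L=K$, and part (ii) otherwise. This gives
\begin{equation}\label{global}
\begin{aligned}
(\#T-4)h_F&\lesssim\textstyle\sum o_v(F)\deg v,\\
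(\#T-4)h_G&\lesssim\textstyle\sum o_v(G)\deg v+2(h_G-h_c).
\end{aligned}
\end{equation}

\noindent$\bullet$ \emph{Counting odd roots.} Fix a good place $v$. By the previous step, $v^+(\xi-k)$ is an integer for each root $\xi$ of $FG$ and each $k\in T$, whether or not $v$ ramifies. We need three facts.
\begin{itemize}
\item[(a)] If a root of $F$ and a root of $G$ are congruent to the same $k\in T$, then $\omega_v\ge1$. Indeed, $v(F(k))>-\phi_v$ and $v(G(k))>-\psi_v$. As $r^2-B=G(k)-F(k)$, we get $\omega_v>\min\{\phi_v,\psi_v\}-\chi_v\ge0$.
\item[(b)] If both roots of $F$ are congruent to the same $k\in T$, then so is $c$, and $v(r)\ge1$. Hence $f_v\ge2$. The same holds for $G$, $\sqrt B$ and $g_v$.
\item[(c)] If both roots of $F$, or both roots of $G$, are congruent to elements of $T$, then $j_v\ge1$, because their sum is $2c$.
\end{itemize}
We claim that
\begin{equation}\label{local}
\begin{gathered}
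o_v(F)\le2\omega_v+f_v,\qquad o_v(G)\le2\omega_v+g_v,\\
o_v(F)+o_v(G)\le2\omega_v+2j_v .
\end{gathered}
\end{equation}
By Lemma \ref{lem_parity}, the roots of $FG$ that are odd at $v$ can be grouped in pairs, with the two members of each pair congruent to the same element of $T$. Call a pair \emph{mixed} if it contains a root of $F$ and a root of $G$.

If there is a mixed pair, the first two inequalities follow from (a). If there is none, they follow from (b). The third inequality says that the number of pairs is at most $\omega_v+j_v$. If there is one pair, this follows from (a) or (c). If there are two pairs, then $j_v\ge1$ by (c). Moreover, either the pairs are mixed or, by (b), all four roots are congruent to $c$. In both cases $\omega_v\ge1$ by (a). This proves (\ref{local}).

When $\#T=9$, one root of $F$ lies in $\{0,\dots,9\}\smallsetminus T$ and is never odd. Then there is at most one pair, and (a) and (b) give the stronger bound
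\begin{equation}\label{local9}
o_v(G)\le\omega_v+g_v .
\end{equation}

\noindent$\bullet$ \emph{The case $\#T=10$.} Combining (\ref{budget}), (\ref{global}) and (\ref{local}), we obtain
\begin{align*}
6h_F&\lesssim2(h_F+h_G-h_c)+(h_F+h_c),\\
6h_G&\lesssim2(h_F+h_G-h_c)+(h_G+h_c)+2(h_G-h_c),\\
6(h_F+h_G)&\lesssim2(h_F+h_G-h_c)+38h_c+2(h_G-h_c).
\end{align*}
These simplify to
$$
3h_F+h_c\lesssim2h_G,\qquad h_G+3h_c\lesssim2h_F,\qquad2h_F+h_G\lesssim17h_c .
$$
The first plus twice the second gives $7h_c\lesssim h_F$. The first then gives $11h_c\lesssim h_G$. So the third yields $25h_c\lesssim17h_c$, that is, $h_c\lesssim0$. Using the third once more, we get $h_F+h_G\lesssim0$.

\medskip
\noindent$\bullet$ \emph{The case $\#T=9$.} The roots of $F$ are $k_0$ and $2c-k_0$ for some $k_0\in\{0,\dots,9\}$, so $h_F=h_c+O(1)$. Combining (\ref{budget}), (\ref{global}) and (\ref{local9}), we obtain
$$
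5h_G\lesssim h_G+(h_G+h_c)+2(h_G-h_c).
$$
Thus $h_G+h_c\lesssim0$, and again $h_F+h_G\lesssim0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_geom}]
On $\mathcal V$ we have $dx_k^2\ne1$, so the projection to $(a,q,d)$ has finite fibres. Proposition \ref{prop_ten} for $K=\C(X)$ uses neither Theorem B nor (V). It provides an absolute constant $C$ such that every rational map from a smooth projective curve $X$ to $\mathcal V$ satisfies
\begin{equation}\label{hyp}
\deg a+\deg q+\deg d\le C\max\{\genus(X)-1,0\}.
\end{equation}
Let $W\subset\mathcal V_\C$ be irreducible. We distinguish cases according to its dimension.

\medskip
\noindent$\bullet$ $\dim W=1$. One of $a,q,d$ is non-constant on $W$. So $W$ has geometric genus at least $2$, by (\ref{hyp}).

\medskip
\noindent$\bullet$ $\dim W=2$. Suppose that $W$ is not of general type. By the classification of surfaces, it is birational to a ruled, elliptic, K3 or abelian surface. In the first three cases the curves of geometric genus at most one are Zariski dense (for K3 surfaces see \cite[Appendix]{MM}). This contradicts the previous case.

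For an abelian surface $A$ we use an argument of Demailly \cite{Demailly}. One of $a,q,d$ is a non-constant function on $A$, with polar divisor $\Theta\ne0$. Fix a smooth ample curve $X\subset A$. For $n\ge1$ and a general $z\in A$, the map $x\mapsto nx+z$ defines a rational map from $X$ to $\mathcal V$ and avoids the indeterminacy points of that function. The function pulls back to one of degree $n^2(X\cdot\Theta)$ on $X$. For large $n$ this contradicts (\ref{hyp}).

\medskip
\noindent$\bullet$ $\dim W=3$. The map $W\to\bP^3$ given by $[1:c:F(0):G(0)]$ is dominant. By (\ref{square}), $\prod_{k=0}^9F(k)G(k)$ is a square in $\C(W)$. So $W$ dominates the double cover of $\bP^3$ branched along the twenty planes
$$
k^2z_0-2kz_1+z_2=0,\qquad k^2z_0-2kz_1+z_3=0\qquad(k=0,\dots,9).
$$
It suffices to show that this cover is of general type.

Any three of these linear forms are independent. The points $[0:0:0:1]$ and $[0:0:1:0]$ lie on exactly ten planes each. Every other point lies on at most two planes of each kind. Blow up the two tenfold points, with exceptional divisors $\mathcal E_1$ and $\mathcal E_2$, and all the fourfold points. These multiplicities are even, so the new branch divisor is the union of the strict transforms of the planes. It has simple normal crossings, and hence the double cover has canonical singularities.

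A point of multiplicity $\mu$ contributes $2-\mu/2$ times its exceptional divisor to the canonical class of the cover. That class is therefore the pullback of
$$
6\Pi-3\mathcal E_1-3\mathcal E_2=3\Pi+3(\Pi-\mathcal E_1-\mathcal E_2),
$$
where $\Pi$ is the class of a plane. This is a big class plus an effective one, so the cover is of general type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_ten}]
Take $K=\Q$ in Proposition \ref{prop_ten}. It bounds $h(a)+h(q)+h(d)$ for the triples with $d$ a square, and under (V) it does so for all triples of $\mathcal T$. Every constant in its proof is effective, except possibly the one taken from (V). This proves (i), and also (ii) under (V).

Finally, assume (BL) and let $M$ be a number field. Each irreducible component of the Zariski closure of $\mathcal V(M)$ has dense $M$-points, and so is geometrically irreducible. By Theorem \ref{teo_geom}, a component of positive dimension would be of general type, contrary to (BL). Hence $\mathcal V(M)$ is finite, and the case $M=\Q$ shows that $\mathcal T$ is finite.
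\end{proof}

\end{document}
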